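\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Bifurcations of Stable Plane Waves in the Cubic-Quintic
Ginzburg-Landau Equation: A Global Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the plane waves of the cubic-quintic complex Ginzburg-Landau
equation (CGLE) that are spectrally stable, as solutions of the PDE,
against perturbations of every wavelength. For all coefficients the stable
wavenumbers form at most four bands, and at most three if the quintic term
is saturating. Both bounds are attained. In the saturating case, the
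number of bands passes through one of exactly eight sequences as the
linear gain increases. Seven of these occur on open sets of coefficients.
The key step is to show that a short-wave instability can shorten or
remove an Eckhaus-stable band but can never split it, a property that
fails for septic nonlinearities. We also give a necessary and sufficient
condition for four stable plane waves to co-exist in one traveling frame,
and obtain the hysteresis and double limit varieties in terms of the
physical coefficients. The results are global and involve no small
parameter.
\end{abstract}

\section{Introduction}

The complex Ginzburg-Landau equation describes the onset of oscillations
in extended dissipative media \cite{AK}. Its plane waves are the states
that fronts, sources and sinks leave behind or connect, so it is important
to know which of them are stable. For the cubic equation the answer is
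classical. The long-wave (Eckhaus and Benjamin-Feir) criteria are given in
\cite{SD}, and perturbations of all wavelengths were treated by Matkowsky
and Volpert \cite{MV} and by van Harten \cite{vH}. The stable wavenumbers,
if there are any, form a single band centered at zero. Its edge is set by
either a long-wave or a short-wave instability. Nonlinear stability at a
short-wave edge, in two dimensions, was recently proved by Bukieda
\cite{Bu}.

Near a subcritical onset, and in models of mode-locked lasers, quintic
terms must be retained. Stability criteria for an individual plane wave of
the cubic-quintic equation were discussed by van Saarloos and Hohenberg
\cite{vSH}. Soto-Crespo, Akhmediev and Town \cite{SAT} showed that the
low-amplitude branch is unstable and that the high-amplitude branch has
stable and unstable regions. Further criteria and stability charts appear
in \cite{AASB,PYVG}. Related studies concern wave trains near a
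saddle-node of homogeneous oscillations \cite{RS} and the Eckhaus
instability of weakly subcritical stationary patterns \cite{KK}. To our
knowledge, the possible shapes of the whole stable set of the
cubic-quintic CGLE, and even the number of its components, have not been
determined.

A classification of co-existing plane waves was undertaken by Mancas and
Choudhury \cite{MC}. They reduced the problem in a traveling frame to a
quartic equation and applied Singularity Theory \cite{GS} to it. Their
branches are labeled stable or unstable by the sign of the derivative of
the quartic, or by the phase portrait of the traveling wave ODEs. Neither
test involves the time evolution of the PDE, and the first allows at most
two stable waves in a frame.

Here we carry out the classification for stability in the PDE, with the
linear gain as the bifurcation parameter. The main result, Theorem
\ref{main}, lists all ways in which the stable bands can appear, split and
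disappear when the quintic term is saturating. It rests on Theorem
\ref{short}, which shows that every gap between bands of positive
wavenumbers contains a wave that fails the long-wave criterion. Theorem
\ref{count} bounds the number of bands for all coefficients. Theorem
\ref{four} returns to the setting of \cite{MC} and decides when all four
waves of a frame can be stable.

Section 2 sets up the plane waves. Section 3 recasts the stability
criterion for a single wave in the form that we need. The classification
is proved in Section 4. Section 5 realizes every case by explicit
coefficients and discusses the consequences for the dynamics.

\section{Traveling Wave Reduction}

\subsection{Plane Waves}

As in \cite{vSH,MC}, we write the equation as
\begin{equation}\label{cgl}
\pa_tA=\ep A+(b_1+ic_1)\pa_x^2A-(b_3-ic_3)|A|^2A-(b_5-ic_5)|A|^4A ,
\end{equation}
with real coefficients and $b_1>0$. We rescale $x$ so that the diffusion
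coefficient becomes $1+ic$, with $c=c_1/b_1$. The quintic term is called
\emph{saturating} if $b_5>0$.

The function $A=\sqrt r\,e^{i(qx-\Omega t)}$, $r>0$, solves \eqref{cgl}
exactly when
\begin{equation}\label{pw}
q^2=\ep-E_0(r),\qquad \Omega=c\ep-d_3r-d_5r^2,
\end{equation}
where
\[
E_0(r)=b_3r+b_5r^2,\qquad d_j=c_j+cb_j .
\]

\subsection{Plane Waves in a Given Frame}

A plane wave has the form $e^{-i\omega t}\hat A(x-vt)$ if
$\Omega=\omega+vq$. We then say that it belongs to the frame $(v,\omega)$.
Eliminating $q$ gives
\begin{equation}\label{quartic}
(c\ep-\omega-d_3r-d_5r^2)^2=v^2\big(\ep-E_0(r)\big).
\end{equation}
This is the steady-state problem of \cite{MC}, whose general case is
$d_5\ne0$. In that case the mean of the four roots is
\begin{equation}\label{rstar}
r_*=-\frac{d_3}{2d_5}.
\end{equation}

\section{Stability of Individual Plane Waves}

Set
\[
y=E_0'(r)=b_3+2b_5r,\qquad h=c_3+2c_5r,\qquad \mu=ry,\qquad \nu=rh .
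\]
Substituting $A=\sqrt r\,(1+w)e^{i(qx-\Omega t)}$ and linearizing gives
\[
w_t=(1+ic)(w_{xx}+2iqw_x)+2(-\mu+i\nu)\re w .
\]
For $(\re w,\im w)$ proportional to $e^{ikx+\lambda t}$, the growth rates
are
\begin{equation}\label{lam}
\lambda_\pm(k)=-2icqk-k^2-\mu\pm\sqrt D,\qquad
D=\mu^2+2\nu z-z^2,\qquad z=ck^2-2iqk .
\end{equation}
At $k=0$ they equal $0$ and $-2\mu$.

We use the standard notion of diffusive spectral stability. A wave is
\emph{Eckhaus stable} if $\mu>0$ and $\re\lambda_\pm(k)\le-\delta k^2$ for
small $k$ and some $\delta>0$. It is \emph{stable} if, in addition,
$\re\lambda_\pm(k)<0$ for all $k\neq0$. A \emph{band} is a connected
component of the set of $q\in\mathbb R$ that carry a stable wave.
Eckhaus-stable bands are defined in the same way. The number of bands is
denoted by $N(\ep)$.

For $y>0$ and $\sigma\ge0$ define
\begin{gather}
\beta=\frac hy,\qquad V=1+\beta^2,\qquad K=1-c\beta,\qquad n=\frac KV,
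\qquad M=(1+c^2)\sigma+2K,\notag\\
\Phi(\sigma,\beta)=\frac{(1+\sigma)^2M}{(1+\sigma)^2+(c\sigma-\beta)^2}
=\frac{(1+\sigma)^2M}{\sigma M+V}.\label{Phi}
\end{gather}
For $K>0$ the function $\Phi$ is positive and tends to infinity with
$\sigma$. Hence $m(\beta)=\min_{\sigma\ge0}\Phi(\sigma,\beta)$ is positive
and continuous. The set
\[
I=\{r>0:\ y>0,\ y-ch>0\}
\]
is defined by linear inequalities, so it is empty or an open interval
$(r_-,r_+)$. On $I$ put
\begin{equation}\label{E}
E(r)=E_0(r)+\tfrac14\mu\,m(\beta),\qquad
E_L(r)=E_0(r)+\tfrac12\mu\,n(\beta).
\end{equation}
None of these objects depends on $\ep$.

The following lemma is a form of the known criterion. The linearization is
that of a cubic equation with nonlinear dispersion $\beta$; compare
\cite{MV,vH,vSH}.

\begin{lemma}\label{crit}
The wave \eqref{pw} is stable if and only if $r\in I$ and $\ep<E(r)$. It
is Eckhaus stable if and only if $r\in I$ and $\ep<E_L(r)$.
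\end{lemma}

\begin{proof}
Let $\mu>0$, $s=k^2$, $S=s+\mu$ and $\sqrt D=\rho+i\zeta$ with $\rho\ge0$.
The larger real part in \eqref{lam} is $\rho-S$. We have
\[
S^2-\re D=s\big[(1+c^2)s+2(\mu-c\nu)-4q^2\big],\qquad
\im D=4qk(cs-\nu),
\]
and therefore
\begin{align*}
(S^2-\rho^2)(S^2+\zeta^2)&=S^2(S^2-\re D)-\tfrac14(\im D)^2\\
&=s\big[S^2+(cs-\nu)^2\big]\big[\mu\Phi(s/\mu,\beta)-4q^2\big].
\end{align*}
So the mode $k\ne0$ decays exactly when $4q^2<\mu\Phi(s/\mu,\beta)$. The
quadratic bound near $k=0$ holds exactly when
$4q^2<\mu\Phi(0,\beta)=2\mu n$, which requires $K>0$. It remains to insert
$q^2=\ep-E_0(r)$.
\end{proof}

\begin{lemma}\label{mlem}
Let $K>0$. Then $0<m\le2n$ and $m<4$. Moreover, $m=2n$ if
$\beta(\beta+c)\ge0$ or if $c^2\le5/4$.
\end{lemma}

\begin{proof}
The bounds follow from $\Phi(0,\beta)=2n$ and $\Phi(1,\beta)=4M/(M+V)<4$.
Next,
\begin{equation}\label{diff}
\Phi-2n=\frac{\sigma\,[\,1+c^2-(2n-2-\sigma)M\,]}{\sigma M+V}.
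\end{equation}
If $\beta(\beta+c)\ge0$, then $n\le1$ and the bracket is positive.
Otherwise $\beta$ lies between $0$ and $-c$, so $0<M<(1+c^2)(\sigma+2)$.
For $c^2\le5/4$ we have $2n\le1+\sqrt{1+c^2}\le5/2$. The bracket is then
nonnegative because $(\frac12-\sigma)(\sigma+2)\le1$.
\end{proof}

Suppose that $I$ is not empty. On $I$ the function $E_0$ is strictly
increasing and $E_0<E\le E_L$. Write $\ep_\pm=E_0(r_\pm)$, with
$\ep_+=\infty$ if $r_+=\infty$. The difference
$E_L-E_0=(\mu-c\nu)/(2V)$ is bounded both by $(\mu-c\nu)/2$ and by a
constant times $\mu$. At a finite endpoint of $I$ one of these vanishes.
Hence
\begin{equation}\label{ends}
E(r)\to\ep_\pm\quad\text{and}\quad E_L(r)\to\ep_\pm\qquad
\text{as } r\to r_\pm .
\end{equation}

The stable intensities are the $r\in I$ with $E_0(r)\le\ep<E(r)$. Let $j$
be the number of components of $\{r\in I:E(r)>\ep\}$. If
$\ep_-<\ep<\ep_+$, the last component contains the point where $E_0=\ep$,
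and it gives one band centered at $q=0$. Every other component gives two
bands, exchanged by $q\mapsto-q$. If $\ep\ge\ep_+$, every component gives
two bands. Thus
\begin{equation}\label{N}
N(\ep)=\begin{cases}0,&\ep\le\ep_-,\\ 2j-1,&\ep_-<\ep<\ep_+,\\
2j,&\ep\ge\ep_+ .\end{cases}
\end{equation}
The classification is therefore reduced to finding the shape of the graph
of $E$.

\section{Co-existing Stable Plane Waves}

The function $E_L$ is rational, but $E$ involves a minimization over all
perturbation wavenumbers. We first show that this minimization creates no
new local minima, and then determine the shape of $E$. Local minima are
not assumed to be strict. Throughout we write $\tau=2b_5r/y$, so that
\begin{equation}\label{tau}
E_0=\mu(1-\tau/2),\qquad r\mu'=\mu(1+\tau).
\end{equation}

\subsection{Short-Wave Instabilities}

\begin{theorem}\label{short}
If $E$ has a local minimum at $r_0\in I$, then $E(r_0)=E_L(r_0)$ and $r_0$
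is a local minimum of $E_L$. Consequently, for all coefficients, each
Eckhaus-stable band contains at most one stable band.
\end{theorem}

\begin{proof}
Complex conjugation of \eqref{cgl} allows us to take $c\ge0$. Suppose that
$E(r_0)<E_L(r_0)$. At $r_0$, the minimum defining $m$ is then attained at
some $\sigma_0>0$, and Lemma \ref{mlem} gives $-c<\beta<0$.

Replace $\sigma$ by
\[
p=\frac{c\sigma-\beta}{1+\sigma},\qquad\text{so that}\qquad
\sigma=\frac{p+\beta}{c-p}.
\]
The value $p_0$ corresponding to $\sigma_0$ lies in $(0,c)$. In the new
variable, $\Phi=M/(1+p^2)$ is affine in $\beta$:
\begin{equation}\label{affine}
\Phi=\frac{L(p)+\beta\,\ell(p)}{W(p)},\qquad
\begin{aligned}
L&=2c+(c^2-1)p,\\ \ell&=1-c^2+2cp,\\ W&=(1+p^2)(c-p).
\end{aligned}
\end{equation}
Define
\[
\mathcal E(r,p)=4E_0(r)+\mu\Phi
=4E_0(r)+\frac{L(p)\mu(r)+\ell(p)\nu(r)}{W(p)} .
\]
Near $(r_0,p_0)$ we have $\sigma>0$, so
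$\mathcal E(r,p)\ge4E(r)\ge4E(r_0)=\mathcal E(r_0,p_0)$. Hence the
gradient of $\mathcal E$ vanishes at $(r_0,p_0)$ and its Hessian there is
positive semidefinite. From now on everything is evaluated at this point.

Put $B=\ell/W$. The relations $\Phi=m$ and $\Phi_p=0$ read
$L+\beta\ell=mW$ and $L'+\beta\ell'=mW'$. They give
\[
m(\ell'W-\ell W')=\ell'L-\ell L'=(1+c^2)^2,\qquad\text{that is,}\qquad
B'=\frac{(1+c^2)^2}{mW^2}.
\]
Since $L$ and $\ell$ are affine in $p$, we also have
$\Phi_{pp}=-mW''/W=2m(3p-c)/W$. By \eqref{tau}, the equation
$\mathcal E_r=0$ becomes
\begin{equation}\label{X}
-B\,r\beta'=X,\qquad X:=4+(1+\tau)m,
\end{equation}
where $\beta'=d\beta/dr$.

For fixed $p$, the function $\mathcal E$ is a quadratic polynomial in $r$
without constant term. At a critical point it therefore satisfies
$r^2\mathcal E_{rr}=-2\mathcal E$. With $\chi=2\tau-4-m$, the entries of
the Hessian are given by
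\[
r^2\mathcal E_{rr}=2\mu\chi,\qquad
r\mathcal E_{rp}=\mu B'r\beta',\qquad
\mathcal E_{pp}=\frac{2\mu m(3p-c)}{W}.
\]
Semidefiniteness requires $\chi\ge0$, $3p\ge c$ and
$(B'r\beta')^2\le4\chi m(3p-c)/W$. Multiplying the last inequality by
$(B/B')^2$ and using \eqref{X}, we find
\[
X^2\le\frac{4\chi m^3(3p-c)(c-p)(1+p^2)\ell^2}{(1+c^2)^4}.
\]
For $0<p<c$ we have $(3p-c)(c-p)\le c^2/3$, $1+p^2\le1+c^2$ and
$|\ell|\le1+c^2$. Thus
\begin{equation}\label{upper}
X^2\le\tfrac43\chi m^3 .
\end{equation}
On the other hand, $X=(4+3m+\frac12m^2)+\frac12m\chi$ is positive, so
\eqref{upper} forces $\chi>0$. The inequality between arithmetic and
geometric means gives
\begin{equation}\label{lower}
X^2\ge\chi m\,(8+6m+m^2).
\end{equation}
Together, \eqref{upper} and \eqref{lower} imply $m^2\ge18m+24$. This is
impossible for $0<m<4$.

Hence $E(r_0)=E_L(r_0)$. Since $E_L\ge E$, the point $r_0$ is also a local
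minimum of $E_L$.

Finally, suppose that two stable intensities are separated by one that is
not stable. Then $E$ has a local minimum between them with value at most
$\ep$. There $E_L=E\le\ep$, so the two are also separated in the
Eckhaus-stable set. Since the wave $q=0$ is stable whenever it is Eckhaus
stable, the statement about bands follows.
\end{proof}

\subsection{The Number of Bands}

\begin{theorem}\label{count}
For all coefficients, $N(\ep)\le4$. If $b_5\ge0$, then $N(\ep)\le3$. The
value four is attained on an open set with $b_5<0$, and the value three on
an open set with $b_5>0$.
\end{theorem}

\begin{proof}
We may assume that $I\ne\varnothing$ and $\ep>\ep_-$. The polynomial
\[
P(r)=2\big(\ep-E_0(r)\big)(y^2+h^2)-ry^2(y-ch)
\]
has degree at most four, and on $I$ it has the sign of $\ep-E_L$. It is
positive just to the right of $r_-$ by \eqref{ends}, and negative on each
of the $j$ components of $\{E>\ep\}$. By Theorem \ref{short} it is
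nonnegative somewhere between any two consecutive components. So $P$ has
at least $2j-1$ zeros, counted with multiplicity. Hence $j\le2$, and
$N\le4$ by \eqref{N}.

If $b_5=0$, then $P$ has degree at most three. The value $N=4$ would
require $j=2$ and $\ep\ge\ep_+$. Then $r_+$ is finite and $P(r_+)\ge0$,
which produces a fourth zero and a contradiction.

The bound for $b_5>0$ is part of Theorem \ref{main}, whose proof does not
use the present theorem. The examples are given in Section 5.
\end{proof}

\subsection{The Saturating Case}

Let $b_5>0$, and put $\beta_5=c_5/b_5$ and $\kappa=c_3-\beta_5b_3$. The
variable $u=1/y$ decreases with $r$ and maps $I$ onto an interval
$J\subset(0,\infty)$. Both $\beta$ and $\tau$ are affine in $u$:
\[
\beta=\beta_5+\kappa u,\qquad \tau=1-b_3u .
\]
Since $b_3^2+4b_5E_0=y^2$ and $2b_5\mu=\tau y^2$, we obtain
\begin{equation}\label{e}
e(u):=b_3^2+4b_5E_L=\frac{T(u)}{u^2},\qquad T=1+\frac{\tau K}{V}.
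\end{equation}
On $J$ we have $\tau>0$ and $K>0$, so $T>1$.

\begin{lemma}\label{valley}
Let $b_5>0$. If $E_L$ has a local minimum at $r_v\in I$, then $E_L'>0$ on
$(r_v,r_+)$. In particular, $E_L$ has at most one local minimum in $I$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $n$ is constant and $E_L'>0$ throughout $I$. So let
$\kappa\ne0$, and let $u_v$ correspond to $r_v$. Then $e'(u_v)=0$ and
$e''(u_v)\ge0$. Suppose, for a contradiction, that $e'(u_0)\ge0$ at some
$u_0\in J$ with $u_0<u_v$.

Put $e_v=e(u_v)>0$ and
\[
F(u)=u^2V\,(e_v-e)=e_vu^2V-V-\tau K .
\]
This is a quartic with leading coefficient $e_v\kappa^2$, and
$F(u_v)=F'(u_v)=0\ge F''(u_v)$. Its other two roots are therefore real and
satisfy $u_a\le u_v\le u_b$. With $\beta_v=\beta(u_v)$, this gives
\begin{equation}\label{factor}
e-e_v=e_v\,Y\,\Pi,\qquad Y=\frac{(\beta-\beta_v)^2}{V},\qquad
\Pi=\frac{(u-u_a)(u_b-u)}{u^2}.
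\end{equation}
We show that $Y>0>Y'$ and $\Pi>0\ge\Pi'$ at $u_0$. Then $e'(u_0)<0$, which
is the desired contradiction.

\emph{The factor $Y$.} Write $\beta=\tan\theta$ with $|\theta|<\pi/2$. The
function $T-1=\tau K\cos^2\theta$ is a product of two real linear forms in
$(\cos\theta,\sin\theta)$. Hence $T=T_0+T_1\cos(2\theta-\theta_0)$ for
some constants, and the minimum of this sinusoid is at most $1$.

Because $u^3e'=uT'-2T$, we have $T'>0$ at both $u_0$ and $u_v$. If $T'$
vanished in between, $T$ would pass through both its maximum and its
minimum, contrary to $T>1$ on $J$. So $T'>0$ on $[u_0,u_v]$. The critical
points of the sinusoid are $\pi/2$ apart, and thus
\[
0<|\theta(u_0)-\theta(u_v)|<\pi/2 .
\]
Since $Y=(1+\beta_v^2)\sin^2(\theta-\theta(u_v))$, it follows that
$Y>0>Y'$ at $u_0$.

\emph{The factor $\Pi$.} If $u_a\le0$, then $\Pi=(1-u_a/u)(u_b/u-1)$ is a
product of two positive nonincreasing functions on $(0,u_v)$, and we are
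done.

If $u_a>0$, all four roots of $F$ are positive. Then
$0<F(0)=-V(0)-K(0)$, where the argument is $u=0$, and so $K(0)<-1$. The
coefficient of $u^3$ in $F$ shows that the mean of the roots is
$\bar u=-\beta_5/(2\kappa)$. Hence $\beta=0$ and $K=1$ at $u=2\bar u>0$.
As $K$ is affine in $u$, it is increasing and $K(\bar u)<0$. Since
$K(u_0)>0$, we conclude that $u_0>\bar u$, that is,
\[
4u_0>u_a+u_b+2u_v>u_a+u_b+2u_0 .
\]
So $u_0$ lies between the midpoint of $[u_a,u_b]$ and $u_b$. There
$(u-u_a)(u_b-u)$ is positive and decreasing, and so is $\Pi$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $b_5>0$, and fix all coefficients except $\ep$. Exactly one of the
following eight cases holds. The monotone pieces of $E$ are strictly
monotone, and $\ep_p$ denotes its local maximum value.
\begin{center}
\begin{tabular}{c|l|l|l}
Type & Shape of $E$ on $I$ & Condition & $N(\ep)$ as $\ep$ increases\\ \hline
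1 & $I$ is empty & & $0$\\
2 & rises & $\ep_+=\infty$ & $0,1$\\
3 & rises & $\ep_+<\infty$ & $0,1,0$\\
4 & rises, falls & $\ep_+<\infty$ & $0,1,2,0$\\
5 & rises, falls, rises & $\ep_+=\infty$ & $0,1,3,1$\\
6 & rises, falls, rises & $\ep_p<\ep_+<\infty$ & $0,1,3,1,0$\\
7 & rises, falls, rises & $\ep_+<\ep_p$ & $0,1,3,2,0$\\
8 & rises, falls, rises & $\ep_+=\ep_p$ & $0,1,3,0$
\end{tabular}
\end{center}
All eight types occur. Each of the types 1--7 occurs on a nonempty open
set of coefficients $(c,b_3,c_3,b_5,c_5)$.
\end{theorem}

\begin{proof}
Let $I\neq\varnothing$. By Theorem \ref{short} and Lemma \ref{valley}, $E$
has at most one local minimum. A continuous function with no local minimum
on an open interval is strictly increasing, or strictly decreasing, or
strictly increasing and then strictly decreasing. Since $E>\ep_-$ and
$E\to\ep_-$ at $r_-$, the first piece of $E$ rises.

If there is no local minimum, we obtain types 2, 3 and 4. A final falling
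piece requires $\ep_+<\infty$, by \eqref{ends}.

If there is a local minimum $r_v$, then $E$ rises and falls on
$(r_-,r_v)$, and it starts to rise again at $r_v$. On $(r_v,r_+)$, Lemma
\ref{valley} and \eqref{ends} give $E\le E_L<\ep_+$, while $E\to\ep_+$ at
$r_+$. So $E$ cannot end with a falling piece. This gives types 5--8, with
$\ep_-<\ep_v<\min(\ep_p,\ep_+)$, where $\ep_v=E(r_v)$.

The last column now follows from \eqref{N}. In types 2--4 we have $j=1$
for $\ep_-<\ep<\sup E$. In types 5--8 we have $j=2$ for
$\ep_v\le\ep<\min(\ep_p,\ep_+)$, and $j=1$ for the other values in
$(\ep_-,\sup E)$. For $\ep\ge\sup E$, $j=0$. The types are realized in
Section 5.1.
\end{proof}

\subsection{Co-existence in a Given Frame}

We now fix $(v,\omega)$, as in \cite{MC}, and assume $d_5\ne0$.

\begin{theorem}\label{four}
A frame contains at most four plane waves. There exist $\ep,v,\omega$ for
which it contains four stable plane waves if and only if
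\begin{equation}\label{cond}
r_*>0\qquad\text{and}\qquad b_3+2b_5r_*>0,
\end{equation}
with $r_*$ given by \eqref{rstar}. If \eqref{cond} holds, this happens on
a nonempty open set of frames for every $\ep$ with
\begin{equation}\label{window}
E_0(r_*)<\ep<E_0(r_*)+\tfrac12\mu(r_*).
\end{equation}
\end{theorem}

\begin{proof}
For $v\ne0$ a wave is determined by its intensity, which is a root of
\eqref{quartic}. For $v=0$ there are at most two intensities, symmetric
about $r_*$, each with at most two wavenumbers $\pm q$. In both cases there
are at most four waves. If there are four, their mean intensity is $r_*$.
Stable waves have $r\in I$, and $I$ is an interval. So four stable waves
force $r_*\in I$, which implies \eqref{cond}.

Conversely, assume \eqref{cond}. Since $h+cy=d_3+2d_5r$, we have
$\beta=-c$ at $r_*$. Hence $K=1+c^2>0$ and $r_*\in I$, and Lemma
\ref{mlem} gives $m=2n=2$. Thus \eqref{window} says that
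$E_0(r_*)<\ep<E(r_*)$. For small $\delta>0$ the intensities $r_*\pm\delta$
are then stable, have $q\ne0$, and have the same frequency $\Omega$. They
give four stable waves in the frame $(0,\Omega)$. At each of them
$d\Omega/dq=2q(d_3+2d_5r)/y\neq0$, so all four persist in nearby frames by
the Implicit Function Theorem.
\end{proof}

The transition varieties in a frame can also be written in the physical
coefficients. Let $b_5>0$ and $b_3^2+4b_5\ep>0$. The first equation in
\eqref{pw} is the ellipse
\[
r=r_c+R\cos\vartheta,\quad q=\sqrt{b_5}\,R\sin\vartheta,\qquad
r_c=-\frac{b_3}{2b_5},\quad R=\frac{\sqrt{b_3^2+4b_5\ep}}{2b_5}.
\]
The plane waves are its points with $r>0$. They fill the whole ellipse
when $b_3<0$ and $\ep<0$. The condition $\Omega=\omega+vq$ becomes
\begin{equation}\label{U}
U(\vartheta):=(\cos\vartheta-\xi)^2+2\eta\sin\vartheta=\Lambda,
\end{equation}
where
\[
\xi=\frac{r_*-r_c}{R},\qquad \eta=\frac{v\sqrt{b_5}}{2d_5R},\qquad
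\Lambda=\frac{c\ep+d_5r_*^2-\omega}{d_5R^2}.
\]
We take $\Lambda$, or equivalently $\omega$, as the bifurcation parameter.
Recall from \cite{GS} that the hysteresis variety $\mathscr H$ consists of
the $(\xi,\eta)$ for which $U-\Lambda$ has a zero of order at least three
for some $\Lambda$. The double limit variety $\mathscr D$ consists of
those for which it has two distinct multiple zeros.

\begin{proposition}\label{astroid}
For \eqref{U} on the whole ellipse,
\[
\mathscr H=\{|\xi|^{2/3}+|\eta|^{2/3}=1\},\qquad
\mathscr D=\{\xi\eta=0,\ |\xi|+|\eta|<1\}.
\]
\end{proposition}

\begin{proof}
The equations $U'=U''=0$ are linear in $(\xi,\eta)$, with solution
$(\cos^3\vartheta,\sin^3\vartheta)$. This gives $\mathscr H$. If
$U-\Lambda$ has two distinct multiple zeros $\vartheta_0\pm\delta$, it is
a constant multiple of $(\cos(\vartheta-\vartheta_0)-\cos\delta)^2$, with
$|\cos\delta|<1$. Comparing second harmonics shows that $\vartheta_0$ is a
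multiple of $\pi/2$. Comparing first harmonics then gives $\eta=0$,
$|\xi|<1$, or $\xi=0$, $|\eta|<1$. In these two cases a suitable
$U-\Lambda$ equals $(\cos\vartheta-\xi)^2$ or $-(\sin\vartheta-\eta)^2$,
respectively.
\end{proof}

The computation of $\mathscr H$ is the classical one behind the
Stoner-Wohlfarth astroid \cite{SW}. The two varieties are disjoint, so
Theorem 1 of \cite{MC}, which identifies them for the general quartic,
does not hold. This can also be seen directly: $(r-1)^2(r-2)^2$ has two
double roots, while its derivative has only simple roots.

\section{Band Diagrams and Consequences for the Dynamics}

\subsection{Coefficients Realizing the Eight Types}

A single family suffices. Take
\[
c=1,\qquad b_3=0,\qquad b_5=\tfrac12,\qquad c_3=\pm1,\qquad
c_5=\tfrac12\beta_5 .
\]
Then $\beta=\beta_5+c_3/r$, and $I$ is given by $\beta<1$. By Lemma
\ref{mlem}, $E=E_L$ for these and all nearby coefficients. From \eqref{e},
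\[
E=\frac{2-\beta+\beta^2}{2(1+\beta^2)(\beta-\beta_5)^2},
\]
and $dE/dr$ has the sign of
\[
Z(\beta)=4-\beta+8\beta^2-3\beta^3+2\beta^4-\beta_5(1+2\beta-\beta^2).
\]
For $c_3=1$ and $\beta_5<1$, the interval $I$ corresponds to
$\beta_5<\beta<1$, and $\ep_+=\infty$. For $c_3=-1$ and $\beta_5>1$, it
corresponds to $\beta<1$. Its right end is then at $\beta=1$, and
$\ep_+=\frac12(\beta_5-1)^{-2}$. Since only the shapes in Theorem
\ref{main} are possible, a few signs identify the type.

\begin{itemize}
\item[a.] $c_3=1$, $\beta_5=2$. Here $y-ch=-1-r$, so $I$ is empty: type 1.

\item[b.] $c_3=1$, $\beta_5=0$. Here $Z>0$ on $[0,1]$: type 2.

\item[c.] $c_3=1$, $\beta_5=-10$. Here $Z(-1)=-2<0$: type 5.

\item[d.] $c_3=-1$, $\beta_5=2$. Here
$Z=(2-5\beta+7\beta^2)+3\beta^2(1-\beta)+2\beta^4>0$ for $\beta\le1$:
type 3.

\item[e.] $c_3=-1$, $\beta_5=6$. Here $Z(1)=-2<0$, so $E$ falls near
$r_+$: type 4.

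\item[f.] $c_3=-1$, $3\le\beta_5\le4$. Here
$Z(\frac13)=(362-126\beta_5)/81<0$ and $Z(1)=10-2\beta_5>0$. So $E$ rises,
falls and rises, and $\ep_p$ is its maximum over $\beta\le\frac13$. For
$\beta_5=3$,
\[
\ep_+-E=\frac{(1-\beta)(1-\beta+5\beta^2-\beta^3)}
{8(1+\beta^2)(3-\beta)^2}>0\qquad(\beta<1),
\]
which gives type 6. For $\beta_5=4$, we have
$E=\frac1{16}>\frac1{18}=\ep_+$ at $\beta=0$, which gives type 7. By
continuity, type 8 occurs for some $\beta_5\in(3,4)$.
\end{itemize}

The examples of types 1--7 persist under small changes of all five
coefficients. Indeed, they are identified by strict inequalities between
quantities that depend continuously on the coefficients. Only case d
involves an unbounded range of $\beta$. To handle it, note from \eqref{e}
that $dE_L/dr$ has the sign of
\[
2+(1+\tau)n-\tau u\,\frac{dn}{du}.
\]
For $c$ near $1$, $\kappa<0$ and $\beta\le-1$ we have $dn/du<0$, so this
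expression is positive. The remaining range of $\beta$ is compact. This
completes the proof of Theorem \ref{main}.

Case c also satisfies \eqref{cond}, with $r_*=1/9$. It has frames with
four stable waves whenever $1/162<\ep<1/81$.

\subsection{Four Bands}

Take $c=0$, $b_3=1$, $b_5=-\frac12$, $c_3=3.996$, $c_5=-2$ and
$\ep=0.50025$. Then $I=(0,1)$, $y=1-r$, $\beta=4-0.004/y$ and
$\ep_+=\frac12<\ep$. Moreover,
\[
2E-1=\frac{y(1-y)}{1+\beta^2}-y^2,\qquad 2\ep-1=5\cdot10^{-4}.
\]
At $y=0.001$, $0.002$ and $0.02$ we have $\beta=0$, $2$ and $3.8$. There
$2E-1$ is, respectively, greater than $9\cdot10^{-4}$, less than
$4\cdot10^{-4}$, and greater than $8\cdot10^{-4}$. So $j=2$ and $N=4$. The
inequalities are strict and persist for nearby coefficients. This
completes the proof of Theorem \ref{count}.

\subsection{Splitting in the Septic Equation}

Theorem \ref{short} is special to nonlinearities of degree at most five.
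Consider
\[
A_t=\ep A+(1+3i)A_{xx}-|A|^2A+ig(|A|^2)A,
\]
where $g$ is the cubic polynomial with $g(0)=0$ and
$g'(r)=-1+\frac23\,10^4(r-1)^2$. Lemma \ref{crit} holds with the same
proof, with $E_0=\mu=r$ and $\beta=g'(r)$.

On $0.99\le r\le1.01$ we have $-1\le\beta\le-\frac13$. Hence
$2n\ge\frac{18}5$ and $E_L\ge1.881$. At the two endpoints
$\beta=-\frac13$, and the bracket in \eqref{diff} equals
$10(\sigma-\frac35)^2$, so $E=E_L$ there. At $r=1$,
\[
E\le1+\tfrac14\Phi(\tfrac12,-1)=1+\tfrac{117}{136}<1.87 .
\]
For $\ep=1.87$, all these waves are therefore Eckhaus stable, and the two
at the ends are stable. The wave at $r=1$ is unstable to short waves.

\subsection{Effects on the Dynamics}

In the saturating case, stable waves always appear first as one band
around $q=0$. In types 5--8 a gap opens on each side of this band at
$\ep=\ep_v$ and detaches a pair of outer bands. By Theorem \ref{short},
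the gaps open at waves that are marginal for the long-wave criterion. The
splitting can happen only once, and the outer bands disappear at
$\ep=\ep_p$.

In types 4 and 7, for $\ep_+<\ep<\ep_p$, the homogeneous oscillation on
the upper branch has $1-c\beta<0$ and is Benjamin-Feir unstable. Two bands
of traveling waves nevertheless remain stable. This cannot happen in the
cubic equation.

Every stable wave is nonlinearly stable, up to a phase shift, against
perturbations $w$ of any fixed spatial period. The equation for $1+w$ is
an autonomous semilinear parabolic system with the circle of equilibria
$|1+w|=1$. On periodic functions its linearization has a simple zero
eigenvalue, with eigenfunction tangent to the circle. The rest of the
spectrum lies in the open left half-plane. Under these conditions, the
generalized principle of linearized stability \cite{PSZ} states that
solutions starting near the equilibrium stay near it and converge
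exponentially to a point of the circle.

The classification also holds in higher space dimensions. For vectors $q$
and $k$, the proof of Lemma \ref{crit} applies with $s=|k|^2$ and with
$q^2$ replaced by $(q\cdot k)^2/|k|^2\le|q|^2$, so the criterion is
unchanged. For $b_5>0$ the stable wave vectors, if any, thus form a ball,
a spherical shell, or a ball together with one shell.

In conclusion, the stable plane waves of the saturating cubic-quintic CGLE
are organized by the eight diagrams of Theorem \ref{main}, for all values
of the coefficients. For $b_5\le0$ we have bounded the number of bands but
have not listed their sequences. The existence of fronts joining waves
from different bands is a separate question that we have not addressed.

\end{document}
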